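\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks]{hyperref}
\ytableausetup{centertableaux}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\fL}{\mathfrak{L}}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\KKD}{\mathsf{KKD}}
\newcommand{\RSVT}{\mathsf{RSVT}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\X}{\mathsf{X}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title{A lattice path proof of the $K$-Kohnert rule for Lascoux polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
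Lascoux polynomials are generating functions of reverse set-valued tableaux with bounded left key.
Ross and Yong conjectured that they also enumerate $K$-Kohnert diagrams,
and Pan and Yu proved this with an explicit bijection.
We give a short, self-contained proof that the two maps of Pan and Yu are well-defined and inverse to each other.
It rests on one family of linear inequalities, indexed by lattice paths,
which describes both the tableaux and the diagrams.
\end{abstract}

\maketitle

\section{Introduction}
\label{section.intro}

Throughout, $\alpha=(\alpha_1,\dots,\alpha_n)$ is a fixed \definition{weak composition},
that is, an $n$-tuple of non-negative integers.
We write $[a,b]$ for the set of integers $r$ with $a\leqslant r\leqslant b$, and $[b]$ for $[1,b]$.

The key polynomial $\kappa_\alpha$ is the character of a Demazure module~\cite{De}.
It can be computed from tableaux~\cite{LS},
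or from the set $\KD(\alpha)$ of diagrams produced by Kohnert's moves~\cite{Ko}.
Its $K$-theoretic counterpart is the Lascoux polynomial~\cite{La}.
By work of Buciumas, Scrimshaw and Weber~\cite{BSW} and of Shimozono and Yu~\cite{SY},
this is a sum over a set $\RSVT(\alpha)$ of reverse set-valued tableaux:
\begin{equation}
\label{E: Lascoux}
\fL^{(\beta)}_\alpha=\sum_{T\in\RSVT(\alpha)}\beta^{\ex(T)}x^{\wt(T)}.
\end{equation}
As in~\cite{PY}, we take~\eqref{E: Lascoux} as the definition.

Ross and Yong~\cite{RY} allowed a Kohnert move to leave a ghost behind,
which gives a larger set $\KKD(\alpha)$.
They conjectured the formula below.
Pechenik and Scrimshaw~\cite{PS} settled the rectangular case, and Pan and Yu the general case.

\begin{thm}[\cite{PY}]
\label{T: rule}
For every weak composition $\alpha$,
\[
\fL^{(\beta)}_\alpha=\sum_{D\in\KKD(\alpha)}\beta^{\ex(D)}x^{\wt(D)}.
\]
\end{thm}

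Pan and Yu deduce it from a stronger statement about two greedy maps $\Psi_\alpha$ and $\Phi_\alpha$
(see section~\ref{section.maps}).

\begin{thm}[\cite{PY}]
\label{T: Main}
The maps $\Psi_\alpha:\KKD(\alpha)\to\RSVT(\alpha)$ and $\Phi_\alpha:\RSVT(\alpha)\to\KKD(\alpha)$
are well-defined inverse bijections, and both preserve $\wt(\cdot)$ and $\ex(\cdot)$.
\end{thm}

Theirs is the only earlier proof we know that covers all $\alpha$.
(The companion conjecture for Grothendieck polynomials is false~\cite{Ro},
although St.~Dizier~\cite{StD} proved it for $1432$-avoiding permutations.)
It describes both sets and both maps by recursions on the columns.
These require algorithms for extremal compositions in Bruhat order
and a comparison of that order with the left swap order.
The individual steps of the maps are then analyzed by relabeling
the Kohnert tableaux of Assaf and Searles~\cite{AS}.

This paper proves Theorem~\ref{T: Main}, for the same maps, with none of these tools.
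We show that $\KD(\alpha)$ is cut out by prescribing the size of each column
and a lower bound for the number of cells on each monotone lattice path.
A ghost, or an extra number in a tableau, just requires certain of these inequalities to be strict
(Theorems~\ref{T: RSVT} and~\ref{T: KKD}).
A step of either map moves a cell over a ``tight'' interval of its column.
This description does not mention the direction of the step, which is why the maps undo each other.

The proof uses only the definitions, but several of its ideas come from elsewhere.
From~\cite{PY} we keep the encoding of tableaux by diagrams, the condition on extra numbers,
and the plan of commuting nested steps in order to sort them.
Our inequalities extend those of~\cite[Lemma~2.2]{AS}, which compare adjacent columns
and decide whether a diagram is a Kohnert diagram for \emph{some} composition.
As there, we check invariance under moves and then find a reverse move.
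Formula~\eqref{E: queue} is the usual formula for the departures from a queue (see~\cite{OC}),
and Lemma~\ref{L: union} is an uncrossing argument of the kind standard in combinatorial optimization~\cite{Sch}.

Section~\ref{section.background} recalls the two sets, and section~\ref{section.maps} the two maps.
In section~\ref{section.paths}, we set up the inequalities and determine which cells can move without violating them.
In section~\ref{section.describe}, we use them to describe $\RSVT(\alpha)$ and $\KKD(\alpha)$.
Section~\ref{section.inverse} completes the proof.

\section{Background}
\label{section.background}

\subsection{$\RSVT(\alpha)$}

A \definition{reverse set-valued tableau} $T$ assigns a non-empty subset of $[n]$
to each box of a Young diagram, drawn in English convention.
Every number in a box must be weakly larger than every number in the box on its right,
and strictly larger than every number in the box below.
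The maximum of a box is its \definition{leading number}, and its other numbers are \definition{extra}.
The $r^{th}$ entry of $\wt(T)$ counts the occurrences of $r$, and $\ex(T)$ counts the extra numbers.

For subsets $S$ and $X=\{a_1<\dots<a_m\}$ of $[n]$, put $S\lhd X=\{b_1<\dots<b_m\}$,
where $b_0=0$ and $b_j$ is the least element of $S$ with $b_j\geqslant a_j$ and $b_j>b_{j-1}$.
Let $L_c$ be the set of leading numbers in column $c$ of $T$.
Column $c$ of the \definition{left key} of $T$ is
\[
L_1\lhd(L_2\lhd(\cdots\lhd L_c));
\]
see~\cite{W,SY}. All the elements needed to form it exist, because the rows of $T$ weakly decrease.

For $c\geqslant1$, let $A_c=\{r\in[n]:\alpha_r\geqslant c\}$, so that $A_1\supseteq A_2\supseteq\cdots$.
Then $\RSVT(\alpha)$ consists of the $T$ such that, for every $c$, we have $|L_c|=|A_c|$
and column $c$ of the left key is entrywise at most $A_c$ when both sets are sorted.

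\subsection{Tableaux as diagram pairs}

The \definition{position} $(c,r)$ lies in column $c\geqslant 1$, counted from the left,
and in row $r\in[n]$, counted from the bottom.
A \definition{diagram} $K$ is a finite set of positions, called its \definition{cells},
and we write $K_c=\{r:(c,r)\in K\}$.
A \definition{diagram pair} $D=(K,G)$ consists of two disjoint diagrams.
The $r^{th}$ entry of $\wt(D)$ is the size of row $r$ of $K\cup G$, and $\ex(D)=|G|$.

We encode a tableau by the pair $(L,E)$ in which $L_c$ and $E_c$ are the sets of leading and extra numbers of column $c$.
This preserves $\wt(\cdot)$ and $\ex(\cdot)$.
For $c\geqslant1$ and $r\in[0,n]$, set
\[
\delta_L(c,r)=|L_c\cap[r+1,n]|-|L_{c+1}\cap[r+1,n]|.
\]

\begin{lemma}
\label{L: encoding}
A diagram pair $(L,E)$ encodes a reverse set-valued tableau if and only if
$\delta_L\geqslant0$ everywhere and $\delta_L>0$ on $E$. The tableau is then unique.
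\end{lemma}

\begin{proof}
The condition $\delta_L\geqslant0$ says that the sets $L_c$, written as decreasing columns,
fill a Young diagram with weakly decreasing rows.
An extra number $e$ of column $c$ can only go in the $j^{th}$ box from the top, where $j=|L_c\cap[e+1,n]|$.
This is legal exactly when $j\geqslant1$ and the leading number on its right, if any, is at most $e$;
that is, when $|L_{c+1}\cap[e+1,n]|<j$.
\end{proof}

From now on we identify a tableau with its diagram pair.

\subsection{$\KD(\alpha)$ and $\KKD(\alpha)$}

Let $(K,G)$ be a diagram pair, and call the elements of $G$ \definition{ghosts}.
Suppose that $(c,i)\in K$ is the rightmost element of $K\cup G$ in row $i$,
and that $j\in[i-1]$ satisfies $(c,j)\notin K\cup G$ and $[j+1,i]\subseteq K_c$.
A \definition{$K$-Kohnert move} replaces $(c,i)$ by $(c,j)$ in $K$, and optionally adds $(c,i)$ to $G$.
Thus the cell drops to the first empty position, and it may not pass a ghost.

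Let $D_\alpha$ be the diagram with columns $A_1,A_2,\dots$.
Then $\KKD(\alpha)$ is the set of pairs reachable from $(D_\alpha,\emptyset)$ by $K$-Kohnert moves,
and $\KD(\alpha)$ is the set of diagrams reachable without creating a ghost.
Ghosts never disappear, so $\KD(\alpha)=\{K:(K,\emptyset)\in\KKD(\alpha)\}$.

\section{Recalling the maps}
\label{section.maps}

The maps of~\cite[Section~3]{PY} are built from two kinds of steps.
Each acts on a diagram in $\KD(\alpha)$ at a position $(c,r)$ outside that diagram.
Consider the cells of column $c$ whose transfer to $(c,r)$ yields another diagram in $\KD(\alpha)$.
The \definition{$\sharp$-step} at $(c,r)$ transfers the nearest such cell below $(c,r)$,
and the \definition{$\flat$-step} transfers the nearest such cell above it.
A step is undefined if there is no such cell.

\begin{itemize}
\item Let $(K,G)\in\KKD(\alpha)$. Starting from $K$, perform a $\sharp$-step at each position of $G$,
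taking the columns from right to left and each column from bottom to top.
If $L$ is the result, then $\Psi_\alpha(K,G)=(L,(K\cup G)\setminus L)$.
\item Let $(L,E)\in\RSVT(\alpha)$. Starting from $L$, perform a $\flat$-step at each position of $E$,
taking the columns from left to right and each column from top to bottom.
If $K$ is the result, then $\Phi_\alpha(L,E)=(K,(L\cup E)\setminus K)$.
\end{itemize}

Section~\ref{section.inverse} verifies that these instructions make sense:

\begin{lemma}
\label{L: well-defined}
Both procedures start in $\KD(\alpha)$, and all their steps are defined.
The values of $\Psi_\alpha$ lie in $\RSVT(\alpha)$, and those of $\Phi_\alpha$ lie in $\KKD(\alpha)$.
\end{lemma}

\begin{exa}
\label{Ex: map}
We borrow an example from~\cite{PY}. Let $\alpha=(0,2,1)$, and mark the second diagram of a pair by $\X$. Then
\[
\begin{ytableau}
\X \\ \cdot & \X \\ \cdot & \cdot
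\end{ytableau}
\quad\xrightarrow{\ \Psi_\alpha\ }\quad
\begin{ytableau}
\cdot \\ \cdot & \cdot \\ \X & \X
\end{ytableau}
\;=\;
\begin{ytableau}
3 & 21 \\ 21
\end{ytableau}\,.
\]
The first step takes $(2,1)$ to $(2,2)$. The second takes $(1,1)$ to $(1,3)$, passing over $(1,2)$.
\end{exa}

\section{Paths and tight intervals}
\label{section.paths}

\subsection{Admissible diagrams}

\begin{defn}
A \definition{path} is a sequence of integers $P=(P_0\geqslant P_1\geqslant\dots\geqslant P_n\geqslant0)$ with $P_0\geqslant1$.
It \definition{visits} the position $(P_r,r)$ for each $r\in[n]$ with $P_r\geqslant1$.
Write $K\cap P$ for the set of cells of a diagram $K$ that $P$ visits.
The \definition{slack} of $P$ is
\[
s_K(P)=|K\cap P|-|A(P)|,\qquad\text{where } A(P)=\{r\in A_{P_0}:P_r\geqslant1\}.
\]
A diagram $K$ is \definition{admissible} if $|K_c|=|A_c|$ for all $c$ and $s_K(P)\geqslant0$ for all paths $P$.
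The paths of slack $0$ are then called \definition{tight}.
\end{defn}

So a path starts under column $P_0$ and climbs one row at a time, drifting to the left,
until it leaves the diagram.
If $P_0=\dots=P_{g-1}=c>P_g$, we call $(c,g)$ the \definition{corner} of $P$.
This is the lowest position of the starting column that $P$ misses. A constant path has no corner.
A path with corner $(c,g)$ visits exactly the rows $[g-1]$ of column $c$, and nothing further right.

Two kinds of paths will recur.
A \definition{straight} path is one of the form $(c,\dots,c,0,\dots,0)$, possibly with no zeros.
If it visits the rows $[r]$, its slack is $|K_c\cap[r]|-|A_c\cap[r]|$.
Next, let $H_{c,r}$ be the path equal to $c+1$ at the indices $0,\dots,r$ and to $c$ afterwards.
For admissible $K$, we have $|A(H_{c,r})|=|K_{c+1}|$, so
\begin{equation}
\label{E: delta}
\delta_K(c,r)=s_K(H_{c,r})\geqslant0.
\end{equation}

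\subsection{Moving one cell}

In this subsection, fix an admissible diagram $K$ and a column $c$.
The \definition{trace} of a path $P$ is the interval $\{r\in[n]:P_r=c\}$.
An interval $I\subseteq[n]$, possibly empty, is \definition{tight}
if it is disjoint from $K_c$ or is the trace of a tight path.
A cell $(c,k)$ \definition{can move} to $(c,r)\notin K$ if replacing it by $(c,r)$ leaves the diagram admissible.

Such a replacement lowers the slack of a path by $1$ if its trace contains $k$ but not $r$,
raises it by $1$ if its trace contains $r$ but not $k$, and otherwise leaves it alone. Hence:
\begin{enumerate}
\item[(T1)] The cell $(c,k)$ can move to $(c,r)$ if and only if no tight interval contains $k$ but not $r$.
\item[(T2)] If it can, the move does not affect the tightness of an interval containing both or neither of $k$ and $r$.
\end{enumerate}

\begin{lemma}
\label{L: union}
If $I$ and $J$ are tight and $I\cup J$ is an interval, then $I\cup J$ is tight.
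\end{lemma}

\begin{proof}
This is clear if neither meets $K_c$, so assume that $I$ meets $K_c$ and is the trace of a tight path $P$.
If $J$ misses $K_c$, reset $P_r$ to $c$ for all $r\in J$.
The new path has trace $I\cup J$ and visits no new cell, and $A(P)$ has not shrunk. So it is tight.

Otherwise $J$ is the non-empty trace of a tight path $Q$. Let $t=\max(\min I,\min J)-1$.
Since $I\cup J$ is an interval, $P_r,Q_r\geqslant c$ for $r\leqslant t$ and $P_r,Q_r\leqslant c$ for $r>t$.
Let $R_r$ be whichever of $P_r,Q_r$ is nearer to $c$, and let $R'_r$ be the other.
Thus $R_r$ is their minimum for $r\leqslant t$ and their maximum for $r>t$.
Both $R$ and $R'$ are paths, $R$ has trace $I\cup J$, and
\[
|K\cap R|+|K\cap R'|=|K\cap P|+|K\cap Q|.
\]
We have $A(R)\supseteq A(P)\cup A(Q)$, because $R_0=\min(P_0,Q_0)$ and $R$ visits every row that $P$ or $Q$ visits.
Also $A(R')\supseteq A(P)\cap A(Q)$.
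Therefore $s_K(R)+s_K(R')\leqslant s_K(P)+s_K(Q)=0$, and $R$ is tight.
\end{proof}

\begin{lemma}
\label{L: move}
Let $(c,r)$ be a position outside $K$.
\begin{enumerate}
\item Some cell below $(c,r)$ can move to it if and only if no tight path has corner $(c,r)$.
\item Some cell above $(c,r)$ can move to it if and only if $\delta_K(c,r)>0$.
\item A cell $(c,k)$ that can move to $(c,r)$ is the nearest such cell on its side of $(c,r)$
if and only if the rows strictly between $k$ and $r$ form a tight interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the least $j\in[0,r-1]$ such that $[j+1,r-1]$ is tight.
By (T1), no cell in these rows can move to $(c,r)$.
Suppose $j\geqslant1$. By Lemma~\ref{L: union} and the choice of $j$, no tight interval contains $j$ but not $r$.
In particular $\{j\}$ is not tight, so $(c,j)$ is a cell, and by (T1) it can move to $(c,r)$.
Thus some cell below $(c,r)$ can move to it exactly when $[1,r-1]$ is not tight,
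and the nearest one is separated from $(c,r)$ by a tight interval.
The same argument applies above $(c,r)$, with $[r+1,n]$ in place of $[1,r-1]$.
Together with (T1), this gives (3).

For (1), we show that $[1,r-1]$ is tight if and only if some tight path has corner $(c,r)$.
Such a path has trace $[1,r-1]$. Conversely, let $[1,r-1]$ be tight.
If it misses $K_c$, the straight path with corner $(c,r)$ visits no cell, so it is tight.
If not, take a tight path $P$ with trace $[1,r-1]$ and lower $P_0$ to $c$.
This can only enlarge $A(P)$, so we get a tight path with corner $(c,r)$.

For (2), we show that $[r+1,n]$ is tight if and only if $\delta_K(c,r)\leqslant0$.
If $\delta_K(c,r)\leqslant0$, then $H_{c,r}$ is tight by~\eqref{E: delta}, and its trace is $[r+1,n]$.
Conversely, let $[r+1,n]$ be tight. If it misses $K_c$, then $\delta_K(c,r)\leqslant0$ by definition.
If not, take a tight path with trace $[r+1,n]$ and change its entries equal to $c$ into $c+1$.
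The new path has slack $-\delta_K(c,r)$, which is therefore non-negative.
\end{proof}

\begin{exa}
After the first step in Example~\ref{Ex: map}, the diagram is $\{(1,1),(1,2),(2,2)\}$.
The path $P=(2,2,1,0)$ visits one cell and has $A(P)=\{2\}$, so it is tight.
Its trace in column $1$ is $\{2\}$. This is why the second step passes over $(1,2)$.
\end{exa}

\section{Path descriptions of $\RSVT(\alpha)$ and $\KKD(\alpha)$}
\label{section.describe}

\subsection{Describing $\RSVT(\alpha)$}

Admissibility is the left key condition written out.

\begin{thm}
\label{T: RSVT}
A diagram pair $(L,E)$ lies in $\RSVT(\alpha)$ if and only if $L$ is admissible and $\delta_L>0$ on $E$.
\end{thm}

\begin{proof}
By Lemma~\ref{L: encoding} and~\eqref{E: delta}, either condition implies that $(L,E)$ is a tableau
with $|L_c|=|A_c|$ for all $c$ and $\delta_L>0$ on $E$. So we assume this.

Let $N(r)=|(S\lhd X)\cap[r]|$. By the definition of $\lhd$, we have $N(r-1)\leqslant|X\cap[r]|$,
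and $r\in S\lhd X$ exactly when this inequality is strict and $r\in S$.
Hence $N(r)=\min\bigl(N(r-1)+|S\cap\{r\}|,\,|X\cap[r]|\bigr)$, and induction on $r$ gives
\begin{equation}
\label{E: queue}
|(S\lhd X)\cap[r]|=\min_{0\leqslant t\leqslant r}\bigl(|X\cap[t]|+|S\cap[t+1,r]|\bigr).
\end{equation}
Let $B_c$ be column $c$ of the left key. Applying~\eqref{E: queue} $c-1$ times, we get
\[
|B_c\cap[r]|=\min_{0=t_{c+1}\leqslant t_c\leqslant\dots\leqslant t_1=r}\ \sum_{d=1}^c|L_d\cap[t_{d+1}+1,t_d]|
=\min_P|L\cap P|,
\]
where $P$ runs over the paths with $P_0=c$ that visit exactly the rows $[r]$.
All of these have $A(P)=A_c\cap[r]$.
So $L$ is admissible if and only if $|B_c\cap[r]|\geqslant|A_c\cap[r]|$ for all $c$ and $r$.
As $|B_c|=|A_c|$, this says that each $B_c$ is entrywise at most $A_c$.
\end{proof}

\subsection{Describing $\KKD(\alpha)$}

Call a position \definition{open} for an admissible diagram $K$
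if it is neither a cell of $K$ nor the corner of a tight path.

\begin{thm}
\label{T: KKD}
A diagram pair $(K,G)$ lies in $\KKD(\alpha)$ if and only if $K$ is admissible and every ghost is open for $K$.
\end{thm}

To undo a move, we will need a supply of open positions.

\begin{lemma}
\label{L: open}
Let $K$ be admissible.
\begin{enumerate}
\item There is an open position if and only if $K\neq D_\alpha$.
\item If $d\geqslant2$, $(d,i)\in K$ and $(d-1,i)\notin K$, then column $d$ has an open position.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $D_\alpha$ all straight paths are tight, so no position is open.
If $K\neq D_\alpha$, take the least $c$ with $K_c\neq A_c$, and take $g\in A_c\setminus K_c$.
A straight path gives $|K_c\cap[g]|\geqslant|A_c\cap[g]|$, so $|K_c\cap[g-1]|>|A_c\cap[g-1]|$.
A path $P$ with corner $(c,g)$ also visits a cell in each row $r\geqslant g$ of $A(P)$,
since $r\in A_c\subseteq A_{P_r}=K_{P_r}$.
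Hence $s_K(P)>0$, and $(c,g)$ is open.

(2) Since $\delta_K(d-1,i-1)\geqslant0$ and $i\notin K_{d-1}$, the set $K_d$ does not contain $[i,n]$.
Let $g>i$ be the least row outside $K_d$.
In a path $P$ with corner $(d,g)$, change $P_i,\dots,P_{g-1}$ from $d$ to $d-1$.
The new path visits fewer cells and has the same $A(P)$.
Hence $s_K(P)>0$, and $(d,g)$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: KKD}]
Moves preserve the column sizes of $K$. Apart from these, the condition says:
\begin{equation}
\label{E: invariant}
s_K(P)\geqslant0\text{ for every path $P$, with strict inequality if the corner of $P$ is in $G$.}
\end{equation}
It holds for $(D_\alpha,\emptyset)$, because $P$ visits a cell of $D_\alpha$ in every row of $A(P)$.
Suppose it holds for $(K,G)$, and a $K$-Kohnert move from $(c,i)$ to $(c,j)$ produces $(K',G')$.
A path with corner $(c,i)$ gains a cell, which accounts for the possible new ghost.
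It remains to consider a path $P$ that loses a cell, so that $P_j>c=P_i$.
Take the least $t\in[j+1,i]$ with $P_t=c$, and let $d=P_{t-1}>c$.
Form a path $Q$ by changing $P_t,\dots,P_i$ to $d$; then $A(Q)=A(P)$.
In the rows $[t,i]$, the path $P$ visits $i-t$ cells of $K'$.
In the same rows $Q$ visits at most $i-t$ elements of $K\cup G$, because $(d,i)\notin K\cup G$. Thus
\[
s_{K'}(P)\geqslant s_K(Q),\quad\text{with strict inequality if }(d,t)\in G.
\]
The corner of $P$ is $(d,t)$ if $P_0=d$, and is the corner of $Q$ if $P_0>d$.
In both cases~\eqref{E: invariant} for $Q$ and $(K,G)$ implies~\eqref{E: invariant} for $P$ and $(K',G')$.

Conversely, let $K$ be admissible with all ghosts open.
We use downward induction on the sum of the row indices of the cells of $K$.
If $K=D_\alpha$, then $G=\emptyset$ by Lemma~\ref{L: open}(1), and we are done.
Otherwise open positions exist, and by Lemma~\ref{L: move}(1) they lie in non-empty columns.
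Let $c$ be the rightmost column that has one, and let $(c,i)$ be the lowest one in it.
By Lemma~\ref{L: move}(1), some cell $(c,j)$ with $j<i$ can move to $(c,i)$.
Call the resulting admissible diagram $K'$, and let $G'=G\setminus\{(c,i)\}$.

Each ghost of $G'$ is open for $K$, so it lies in a column left of $c$, or in column $c$ above row $i$.
A path with such a corner has the same slack for $K'$ as for $K$.
So these ghosts are open for $K'$, and $(K',G')\in\KKD(\alpha)$ by induction.
It remains to see that dropping $(c,i)$ back to $(c,j)$ is a $K$-Kohnert move.
\begin{itemize}
\item If $j<g<i$, every path $P$ with corner $(c,g)$ has $s_K(P)=s_{K'}(P)+1>0$.
As $(c,g)$ is not open for $K$, it is a cell. Hence $[j+1,i]\subseteq K'_c$.
\item No position right of column $c$ is open for $K$. So no ghost lies to the right of $(c,i)$ in row $i$.
No cell does either, since Lemma~\ref{L: open}(2) would apply to the leftmost one.
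\end{itemize}
This move yields $(K,G)$ if we leave a ghost exactly when $(c,i)\in G$.
\end{proof}

Taking $G=\emptyset$ gives the following.

\begin{cor}
\label{C: KD}
The set $\KD(\alpha)$ is the set of admissible diagrams.
\end{cor}

\section{Inverting the maps}
\label{section.inverse}

\subsection{Well-definedness of $\Psi_\alpha$ and $\Phi_\alpha$}

We call the position that a moving cell leaves its \definition{source}, and the one it fills its \definition{target}.

\begin{proof}[Proof of Lemma~\ref{L: well-defined}]
By Theorems~\ref{T: RSVT} and~\ref{T: KKD} and Corollary~\ref{C: KD},
both procedures start in $\KD(\alpha)$, and Lemma~\ref{L: move} governs their steps.

Suppose $\Psi_\alpha$ has reached $(c,g)\in G$.
The earlier steps took place right of column $c$, or in column $c$ below row $g$.
They neither filled $(c,g)$ nor changed the slack of a path with that corner.
So $(c,g)$ is still open, and the step is defined by Lemma~\ref{L: move}(1). Let $(c,k)$ be its source.
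Just after the step the cell can move back, so $\delta(c,k)>0$ by Lemma~\ref{L: move}(2).
The later steps take place left of column $c$, or raise cells of column $c$ to rows above $g$.
They neither refill $(c,k)$ nor decrease $\delta(c,k)$.
Hence the sources are distinct, they form the set $(K\cup G)\setminus L$, and $\delta_L>0$ on this set.
By Theorem~\ref{T: RSVT}, $\Psi_\alpha(K,G)\in\RSVT(\alpha)$.

Suppose $\Phi_\alpha$ has reached $(c,e)\in E$.
The earlier steps took place left of column $c$, or in column $c$ above row $e$.
They neither filled $(c,e)$ nor changed $\delta(c,e)>0$, so the step is defined by Lemma~\ref{L: move}(2).
Let $(c,g)$ be its source.
Just after the step the cell can move back, so $(c,g)$ is open by Lemma~\ref{L: move}(1).
The later steps take place right of column $c$, or lower cells of column $c$ to rows below $e$.
They neither refill $(c,g)$ nor decrease the slack of a path with that corner.
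Hence the sources are distinct, they form the set $(L\cup E)\setminus K$, and they are open for $K$.
By Theorem~\ref{T: KKD}, $\Phi_\alpha(L,E)\in\KKD(\alpha)$.
\end{proof}

\subsection{Commuting nested jumps}

Suppose one admissible diagram arises from another by raising a cell from $(c,k)$ to $(c,g)$.
We call this a \definition{jump} $k\to g$ if $[k+1,g-1]$ is tight in column $c$.
By (T2), it does not matter in which of the two diagrams this is tested. So Lemma~\ref{L: move}(3) gives
\begin{equation}
\label{E: jump}
\text{it is the $\sharp$-step at $(c,g)$}\iff\text{it is a jump}\iff\text{its reverse is the $\flat$-step at $(c,k)$}.
\end{equation}

\begin{lemma}
\label{L: commute}
Let $k'<k<g<g'$. If $k\to g$ and $k'\to g'$ are consecutive jumps in one column, in either order,
then they are also jumps when performed in the other order.
\end{lemma}

\begin{proof}
The four rows are distinct, so the two cells can be raised in the other order.
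If the two jumps changed the slack of some path in opposite directions,
its trace would meet $\{k',k,g,g'\}$ in $\{k',g\}$ or in $\{k,g'\}$. No interval does this.
So each slack of the new intermediate diagram lies between its initial and final values,
and that diagram is admissible.
By (T2), each of $[k+1,g-1]$ and $[k'+1,g'-1]$ is tight in all four diagrams.
\end{proof}

\subsection{Proof of Theorem~\ref{T: Main}}

\begin{proof}[Proof of Theorem~\ref{T: Main}]
The maps are well-defined by Lemma~\ref{L: well-defined}.
They preserve the union of the two diagrams and the size of the first, hence $\wt(\cdot)$ and $\ex(\cdot)$.

Consider a sequence of jumps from a diagram $K$ to a diagram $L$ that treats the columns from right to left.
Assume that its sources are distinct and form a set $E$, and that its targets are distinct and form a set $G$.
Call it \emph{source-sorted} (resp.\ \emph{target-sorted})
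if the rows of the sources (resp.\ targets) increase within each column.

A sequence sorted in one way can be rearranged into a sequence of jumps sorted in the other.
Indeed, within each column, keep exchanging two adjacent jumps that are in the wrong order for the new sorting.
No pair is exchanged twice, so a pair about to be exchanged is still in the right order for the old sorting.
Its sources and its targets are therefore ordered oppositely, and Lemma~\ref{L: commute} applies.

Now take $(K,G)\in\KKD(\alpha)$ and $(L,E)\in\RSVT(\alpha)$.
By~\eqref{E: jump} and the description of the sources in the proof of Lemma~\ref{L: well-defined},
we have $\Psi_\alpha(K,G)=(L,E)$ exactly when there is a target-sorted sequence from $K$ to $L$
with sources $E$ and targets $G$.
Reading sequences backwards, we likewise have $\Phi_\alpha(L,E)=(K,G)$ exactly when there is a source-sorted one.
We have just shown that these two conditions are equivalent.
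\end{proof}

Theorem~\ref{T: rule} follows by applying the bijection to the sum~\eqref{E: Lascoux}.

\end{document}
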